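\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CS}{\mathcal{CS}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fw}{\mathfrak w}
\newcommand{\vX}{\mathsf X}
\newcommand{\vY}{\mathsf Y}
\newcommand{\vZ}{\mathsf Z}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The least degree of a formula for the Albanese map]
{The Least Degree of a Formula for the Albanese Map\\
of the Cartwright--Steger Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szab\'o represented the Albanese map of the bicanonically embedded
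Cartwright--Steger surface by three polynomials of degree $13$.  We prove
that this degree is optimal: no three complex polynomials of smaller degree
map the surface onto a smooth plane cubic.  We also count the formulas of
every degree, show that three formulas of degree $13$ together define the
map at every point, and extend Szab\'o's recognition theorem to degree $35$.
For the lower bound we reduce automorphic functions modulo $3$ to rational
functions on a plane, and find an obstruction modulo $9$ along a quintic
curve.
\end{abstract}

\maketitle

\section{Introduction}

The Cartwright--Steger surface $\CS$ is a quotient of the complex two-ball
with $K^2=9$ and $p_g=q=1$ \cite{CS}.  Its Albanese map is a fibration by
curves of genus $19$ \cite{CKY}.  The bicanonical system embeds it in
$\PP^9$ \cite{Keum}, and Borisov and Yeung \cite{BY} found the equations of
the image.  Continuing the computations of Rito \cite{Rito}, Szab\'o
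\cite{Szabo} obtained integral polynomials of degree $13$ for which
\[
 \alpha=[X_{13}:Y_{13}:Z_{13}]\colon\CS\longrightarrow E,
 \qquad E:\ Y^2Z=X^3-3888Z^3,
\]
is the Albanese map.  His three polynomials vanish together along a curve,
and their degree was the outcome of a search.  The intersection estimate in
\cite{Szabo} excludes degrees below $6$, and we know of no better lower bound
in the literature.  Here we determine the least degree exactly.

\subsection{Main result}

A \emph{formula of degree $d$} for a morphism $\varphi\colon\CS\to\PP^2$ is a
triple of complex homogeneous polynomials of degree $d$ that agrees with
$\varphi$ wherever it is defined.  The triple is taken modulo the ideal of
$\CS$ and is required to be nonzero.

\begin{theorem}[Degree $13$ is optimal]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] If three complex homogeneous polynomials of degree $d$
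define a nonconstant rational map from $\CS$ to a smooth plane cubic, then
$d\ge13$.
\item[\textup{(ii)}] For every $d\ge13$, the formulas of degree $d$ for
$\alpha$ are the nonzero elements of a vector space, defined over $\QQ$, of
dimension $18d^2-225d+55$.  For $d=13$ this dimension is $172$.
\item[\textup{(iii)}] There are two further integral formulas of degree $13$
for $\alpha$ which, together with $(X_{13},Y_{13},Z_{13})$, have no common
zero on $\CS$.  Any two formulas for $\alpha$ have a common zero on $\CS$.
\end{enumerate}
\end{theorem}

Part (i) assumes neither rationality nor symmetry.  In particular it applies
to every translate of $\alpha$.

Szab\'o also proved that a degree-$13$ triple with prescribed symmetry which
satisfies the equation of $E$ must give the Albanese map
\cite[Thm.~3.1]{Szabo}.  This holds in a much larger range.

\begin{theorem}[Recognition up to degree $35$]\label{thm:recognition}
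Let three complex homogeneous polynomials of degree $d$ define a nonconstant
rational map from $\CS$ to a smooth plane cubic.  Suppose that $d\le23$, or
that $d\le35$ and the cubic has $j$-invariant $0$.  Then the map is $\alpha$
followed by an isomorphism of curves.  The first assertion fails in every
degree $d\ge25$, and the second in every degree $d\ge37$.
\end{theorem}

We do not decide the two borderline degrees $24$ and $36$ of
Theorem~\ref{thm:recognition}.

\subsection{Structure of the proof}

Let $F$ be an Albanese fiber and $F'=8K-F$.  In Section~\ref{sec:divisors} we
show that $F'$ is nef.  This settles everything except degree $12$, where a
formula amounts to an effective divisor in the numerical class $3F'$.  That
class is nef with square zero, so intersection numbers do not exclude it.

To exclude it we specialize to characteristic $3$.  Section~\ref{sec:plane}
studies functions and one-forms on a blow-up of the plane, and
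Section~\ref{sec:reduction} shows that functions on $\CS$ reduce to functions
on this blow-up.  Exactly one candidate survives in characteristic $3$, and
it is a cube.  In Section~\ref{sec:twelve} we divide the differential of a
hypothetical lift by $3$ and obtain a one-form that cannot exist.

Several ingredients are borrowed.  The blow-up is a compactified
Deligne--Lusztig surface \cite{DL}, the matrix equation \eqref{eq:gram} is a
form of Lang's covering \cite{Lang}, and dividing a differential by $p$ is
familiar from Deligne and Illusie \cite{DI}.  Keum \cite{Keum} used the
geodesic curves and the symmetry of order three to exclude a different class
of square zero on $\CS$.  Some of the results we cite rest on computer
calculations.  The new calculations are done by hand.

\section{Formulas and divisors}\label{sec:divisors}

Write $H=2K$ for the hyperplane class, $\sigma$ for an automorphism of order
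three, and $\equiv$ for numerical equivalence.

\begin{proposition}\label{prop:known}
The following facts are known.
\begin{enumerate}
\item[\textup{(i)}] $K$ is ample, $\chi(\cO_{\CS})=1$,
$H_1(\CS,\ZZ)=\ZZ^2$, and the Picard number is $3$.  The automorphism
$\sigma$ acts trivially on numerical classes and acts on $E$ as a rotation of
order three.  The $\sigma$-invariant numerically trivial divisor classes form
a group of order three \cite{CKY}, \cite[Sect.~1]{Keum}.
\item[\textup{(ii)}] There are three fixed points $O_1,O_2,O_3$ at which
$\sigma$ is a scalar, and they lie on one fiber.  There are
$\sigma$-invariant irreducible totally geodesic curves $E_1,E_2,E_3,C_1$
containing no other fixed point.  The multiplicities of $E_1$ and $C_1$ at
the $O_i$ are $(3,1,2)$ and $(0,1,2)$.  Moreover
\begin{gather*}
 E_1^2=E_2^2=5,\quad E_1\cdot E_2=13,\quad E_1\cdot C_1=11,\quad
 E_2\cdot C_1=7,\quad C_1^2=-1,\\
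 K\equiv E_3\equiv\tfrac12(E_1+E_2),\qquad F\equiv5E_2-E_1
\end{gather*}
\cite{CKY}, \cite[Sect.~1]{Keum}.
\item[\textup{(iii)}] Every connected finite abelian \'etale cover of $\CS$
has irregularity one \cite[Thm.~3]{Stover}.
\item[\textup{(iv)}] For $d\ge3$, every section of $dH$ is the restriction of
a polynomial \cite[Sect.~2.2]{Szabo}.
\end{enumerate}
\end{proposition}

Thus $F'=8K-F\equiv5E_1-E_2$ satisfies $F'^2=0$ and $K\cdot F'=36$.

\begin{lemma}\label{lem:nef}
The class $F'$ is nef.
\end{lemma}

\begin{proof}
Put $V=\frac13(C_1-E_1)$ and $V'=V+K-E_2$.  The classes $K,V,V'$ are
orthogonal, $V^2=V'^2=-2$, and $F'\equiv4K+6(V'-V)$.  Suppose that an
irreducible curve $C$ has $F'\cdot C<0$.  Put $c=K\cdot C$, $a=V\cdot C$ and
$b=V'\cdot C$.  Then $a-b$ is an integer greater than $2c/3$, and
\begin{equation}\label{eq:hodge}
 C^2=\frac{c^2}9-\frac{a^2+b^2}2\le\frac{c^2}9-\frac{(a-b)^2}4<0.
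\end{equation}
Hence $C$ is $\sigma$-invariant.  It differs from $E_1$ and $C_1$, on which
$F'$ is positive.

Let $\mu_i$ be the multiplicity of $C$ at $O_i$.  In ball coordinates, $C$
has a local equation there involving only degrees congruent to $\mu_i$ modulo
$3$.  So it meets each geodesic branch at $O_i$ with multiplicity congruent
to $\mu_i$.  The other intersection points with $E_1$ or $C_1$ come in orbits
of three.  Therefore $E_1\cdot C$ and $C_1\cdot C$ are both congruent to
$\mu_2+2\mu_3$, and $a,b$ are integers.

The equality in \eqref{eq:hodge} now gives $3\mid c$.  Thus $a-b\ge2c/3+1$,
and $C^2<-c/3$.  On the other hand, Gauss--Bonnet for the induced metric on
the normalization of a curve in a ball quotient gives $2g-2\ge2c/3$, where
$g$ is the geometric genus.  Adjunction then gives $C^2\ge-c/3$, a
contradiction.
\end{proof}

A nonconstant rational map from $\CS$ to a smooth cubic extends to a morphism
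$\varphi$.  It is $\alpha$ followed by a covering of some degree $n\ge1$.

\begin{proposition}\label{prop:formulas}
If $\varphi$ has a formula of degree $d$, then $d\ge12n$, and equality
requires an effective divisor numerically equivalent to $3nF'$.  For $d>12n$,
the formulas of degree $d$ correspond to the nonzero sections of an ample,
globally generated line bundle $\mathcal M$ with
\[
 h^0(\mathcal M)=18d^2-9d+1-216nd+54n.
\]
The common zeros of a formula are the zeros of the corresponding section.
\end{proposition}

\begin{proof}
The sections $\varphi^*X,\varphi^*Y,\varphi^*Z$ have no common zero.  So a
formula is this triple multiplied by a nonzero section of
\[
 \mathcal M=dH-\varphi^*\cO(1)\equiv(2d-24n)K+3nF'.
\]
For $d\ge3$ every such section gives a formula, by
Proposition~\ref{prop:known}(iv).  Intersecting with $F'$ proves the first
assertion.

If $d>12n$, then $\mathcal M-2K$ is nef.  Kodaira vanishing and Riemann--Roch
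give the dimension.  Since $(\mathcal M-K)^2\ge9$, Reider's theorem
\cite{Reider} shows that a base point would lie on an effective divisor $C$
with $(\mathcal M-K)\cdot C=1$ and $C^2=0$.  Then $K\cdot C=1$, which
contradicts the parity of $K\cdot C+C^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recognition}]
If $d\le23$, then $n=1$.  If the target has $j$-invariant $0$, then $n$ is a
norm from $\ZZ[e^{2\pi i/3}]$, so $n\ne2$, as in \cite{Szabo}.  Hence $d\le35$
gives $n=1$.  For the last assertion, apply Proposition~\ref{prop:formulas}
to an isogeny of degree $2$ and to an endomorphism of $E$ of degree $3$.
\end{proof}

\section{A rational surface in characteristic three}\label{sec:plane}

Let $k$ be an algebraic closure of $\FF_3$.  On $k^3$ put
\[
 \langle x,y\rangle=\sum x_iy_i^3,\qquad h(x)=\langle x,x\rangle,\qquad
 \Phi x=(x_0^9,x_1^9,x_2^9),
\]
and let $U=\mathrm{PU}(3,\FF_9)$.  A point of the plane is \emph{rational} if
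$\Phi$ fixes it.  There are $28$ \emph{isotropic} rational points, where
$h=0$, and $63$ \emph{nonisotropic} ones.  We call the $63$ rational lines
not tangent to $h=0$ \emph{chords}.  A chord contains four isotropic points,
and an isotropic point lies on nine chords.  The group $U$ is transitive on
chords and on nonisotropic points, with stabilizers of order $96$.

Let $P$ be the blow-up of the isotropic points, $\Sigma$ its exceptional
divisor and $L$ the class of a line.  Let $Q\sim4L-\Sigma$ be the strict
transform of $h=0$.  Four times the sum of the chords is equivalent to
$63Q+27\Sigma$.  So \emph{every irreducible curve on $P$ other than $Q$ meets
a chord}.

Let $D$ be the $U$-invariant rational vector field induced by
$-\Phi x/h(x)^2$.  Its foliation of the plane is defined by
$(x\times\Phi x)\cdot dx$ and has radial singularities at the rational
points.  On $P$ the foliation is transverse to $\Sigma$, is singular only at
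the nonisotropic points, and has conormal bundle $N=-11L+2\Sigma$.  The
chords are leaves.  So is $Q$, because $\nabla h\cdot\Phi x=h^3$.  The polar
divisor of $D$ is $\Sigma+2Q$.

Call a rational one-form $\Theta$ \emph{admissible} if, along each component
of $\Sigma$, it has at most a double pole and $\Theta\wedge d(h/l^4)$ is
regular.  Here $l$ is a linear form that is nonzero at the point blown up.
The condition does not depend on $l$.

\subsection{Coordinates and symmetry}

The subgroups of order $21$ in $U$ are conjugate.  Fix one and call it $G$.
For the rest of this section we use coordinates in which
\[
 h=x_0^3x_1+x_1^3x_2+x_2^3x_0,\qquad\Phi x=(x_1^9,x_2^9,x_0^9).
\]
They exist by Lang's theorem.  We may take $G$ to be generated by the cyclic
shift and the matrices $\operatorname{diag}(\epsilon,\epsilon^4,\epsilon^2)$
with $\epsilon^7=1$.

The shift fixes only the point $[1:1:1]$ of the plane.  If $e_0$ is the
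exceptional curve over it, the only fixed point on $P$ is
$p_\infty=e_0\cap Q$.  The isotropic points form two $G$-orbits, and we write
$\Sigma=\Sigma_7+\Sigma_{21}$ accordingly.  No three of the seven points
$[1:\epsilon^3:\epsilon]$ are collinear, since three distinct seventh roots
of unity in $k$ never have sum zero.

Let $\Lambda_1,\Lambda_2,\Lambda_3$ be the sums of the chords containing two,
none and one of these seven points.  Each has $21$ components, and
\begin{gather*}
 \Lambda_1\sim21L-6\Sigma_7-2\Sigma_{21},\qquad
 \Lambda_2\sim21L-4\Sigma_{21},\\
 \Delta:=5\Lambda_1-\Lambda_2\sim84L-30\Sigma_7-6\Sigma_{21}.
\end{gather*}
The seven points are cut out, as a scheme, by the cubics
\[
 c_1=x_0^2x_1-x_2^3,\qquad c_2=x_1^2x_2-x_0^3,\qquad c_3=x_2^2x_0-x_1^3.
\]
The invariant sextic $S(x)=x_0^5x_2+x_1^5x_0+x_2^5x_1$ is singular at them,
so it defines a divisor $S\sim6L-2\Sigma_7$.  The polynomial is irreducible,
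since the edges of its Newton triangle are primitive.

\subsection{A quintic curve}

Put $r=t^3-t-1$ and $\mathbf t_i=(t^i,(t+1)^i,(t+2)^i)$.  Let $T\subset P$ be
the curve parametrized by
\[
 x(t)=r\,\mathbf t_2-\mathbf t_1-\mathbf t_0.
\]
The shift acts by $t\mapsto t+1$, and $t=\infty$ is $p_\infty$.  Put
$T^\circ=T\setminus\{p_\infty\}$ and $m=r^3+r$.  In the basis
$\mathbf t_2,\mathbf t_1,\mathbf t_0$, which has determinant $\pm1$,
\[
 x=(r,-1,-1),\quad x'=(-1,-r,-1),\quad
 \Phi x=(r^9,\,-r^9m-1,\,r^9m^2-m-1).
\]
Define three squarefree polynomials by
\[
 \mathfrak c=r^4+r^2-r+1,\qquad\fh=(r^2+1)\mathfrak c,\qquad\fw=1+r-r^3.
\]
Note that $r$, $\fh$ and $\fw$ are pairwise coprime.  Expanding with
$t^3=t+r+1$ gives
\begin{equation}\label{eq:identities}
 h(x)=-\fh,\qquad c_1(x)=-(t^2-t-1)\mathfrak c,\qquad
 \det(x,x',\Phi x)=\pm\fh^2r^2\fw.
\end{equation}

Thus $T$ meets $\Sigma_7$ transversely at $p_\infty$ and at the twelve roots
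of $\mathfrak c$.  At the six roots of $r^2+1$ we have $\Phi x=x$, and there
$T$ meets $\Sigma_{21}$ transversely.  The sum of the seven translates of $T$
therefore has class $T_7\sim35L-13\Sigma_7-2\Sigma_{21}$.  We obtain the
following intersection numbers.
\[
\begin{array}{c|rrrrrrrr}
 &L&\Sigma_7&\Sigma_{21}&T_7&Q&S&\Delta&N\\\hline
T&5&13&6&-6&1&4&-6&-17\\
Q&4&7&21&7&-12&10&0&12
\end{array}
\]
Since $K_P\cdot T=4$ and $T^2\le-6$, adjunction shows that $T$ is smooth and
disjoint from its other translates.

The covector $(x\times x')/\fh$ generates the conormal bundle of $T^\circ$.
Its value on $D$ is $\pm r^2\fw/\fh$.  So $T^\circ$ is transverse to the
foliation where it meets $\Sigma$.

At a nonisotropic point the determinant in \eqref{eq:identities} has a
multiple zero.  Hence the nonisotropic points of $T$ are exactly the three
roots of $r$, where $x=\Phi x=-(t+1,t+2,t)$.  They lie on $S$, because
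$S(\mathbf t_1)=r$.  By symmetry the fourth point of $S\cdot T$ is
$p_\infty$.  Since $S\cdot T<6$, the divisor $S$ contains no component of
$\Sigma$.

Comparing classes, we find a $G$-invariant function $f_0$ with
\[
 \dv f_0=2T_7+S+2Q-\Delta.
\]
Let $\omega=\sum dl/l$, summed over the $42$ lines of $\Lambda_1+\Lambda_2$.
This is a one-form on the plane because $3\mid42$.  It is regular along
$\Sigma$ because six of the lines pass through each isotropic point.

\subsection{One function and no one-form}

\begin{proposition}\label{prop:function}
Let $f\ne0$ be a $G$-invariant rational function with $\dv f\ge-3\Delta$ away
from $Q$.  If $D(f^2)$ is regular along $\Sigma_7$, then $f$ is a constant
multiple of $f_0^3$.
\end{proposition}

\begin{proof}
Write $\dv f+3\Delta=W+aT_7+bQ$, where $W$ is effective and contains neither
$T$ nor $Q$.  The numbers
\[
 W\cdot T=6a-b-18,\qquad W\cdot Q=12b-7a,\qquad W\cdot L=252-35a-4b
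\]
are nonnegative.  Hence $4\le a\le6$ and $b\ge3$.

Let $\partial$ be a local generator of the foliation.  Whenever
$W\cdot T<13$, the divisor $W$ does not contain $\Sigma_7$.  In that case $f$
is a unit along $\Sigma_7$, and the hypothesis says that
\begin{equation}\label{eq:cusp}
 \partial f=0\quad\text{on }\Sigma_7.
\end{equation}

Suppose that $a$ is $4$ or $5$, so that $W\cdot T\le9$.  Near a point of
$T^\circ\cap\Sigma_7$, the function $f$ is a cube times $\tau^a\phi$, where
$\tau$ and $\phi$ are equations of $T$ and $W$.  By \eqref{eq:cusp},
$a\phi\,\partial\tau+\tau\,\partial\phi$ vanishes on $\Sigma_7$.  Since
$\partial\tau\ne0$ at the point, $\phi$ vanishes there.  This gives
$W\cdot T\ge12$, a contradiction.  Hence $a=6$ and $b\ge4$.

Suppose that $b$ is $4$ or $5$.  Then $W\cdot e_0=12-b$ is prime to $3$, so
$W$ contains $p_\infty$.  The invariant divisor $W|_Q$ has degree $6$ or
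$18$.  The orbit of $p_\infty$ has seven points, and every other orbit has
size divisible by $3$.  So the multiplicity of $p_\infty$ in $W|_Q$ is
divisible by $3$, and the degree is at least $21$.  Hence $b\ge6$, and
\eqref{eq:cusp} holds.

Now $f=f_0^3\Psi/S^3$, where $\Psi$ is an invariant form of degree $18$ with
multiplicity six at the seven points.  The blow-up of these seven points is a
weak del Pezzo surface of degree two.  Its anticanonical ring is free over
$k[c_1,c_2,c_3]$ on $1$ and $S$; note that no nonzero quadratic form in the
$c_i$ is invariant.  The $c_i$ have weights $6,3,5$ modulo $7$, so the
invariants of degree six in this ring form a space of dimension three.
Consider
\[
 \Psi=\kappa_1(c_1c_2c_3)^2+\kappa_2(c_1^5c_3+c_2^5c_1+c_3^5c_2)+\kappa_3S^3.
\]
For $x=(1+\tau,1+u\tau,1)$ we have, modulo $\tau^3$,
\[
 c_1=(u-1)\tau(1-\tau),\qquad c_2=-u\tau(1-u\tau),\qquad c_3=\tau.
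\]
Condition \eqref{eq:cusp} says that the coefficient of $\tau^7$ in $\Psi$ is
zero.  At $u=0$ this coefficient is $-\kappa_2$.  When $\kappa_2=0$ it is
$\kappa_1u^2(u-1)^2(u+1)$.  Thus the three displayed invariants are
independent and form a basis, and only the multiples of $S^3$ satisfy
\eqref{eq:cusp}.
\end{proof}

\begin{proposition}\label{prop:form}
Let $\Theta$ be a $G$-invariant admissible one-form whose divisor is at least
$-3\Delta$ away from $Q\cup\Sigma$.  Suppose that
\begin{equation}\label{eq:contraction}
 \Theta(D)=\varepsilon\bigl((Df_0)^3-f_0^3\,\omega(D)\bigr),
 \qquad\varepsilon\in k.
\end{equation}
Then $\varepsilon=0$ and $\Theta=0$.
\end{proposition}

\begin{proof}
The bracket in \eqref{eq:contraction} has order exactly $3$ along $T$ and is
regular along $Q$.  So it suffices to show that $\Theta=0$.  Suppose not, and
let $a\ge0$ and $b$ be the orders of $\Theta$ along $T$ and $Q$.

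If $\varepsilon=0$, then $\Theta$ is a rational section of $N$.  It is regular
along $\Sigma$ by admissibility.  Hence $N+3\Delta-aT_7-bQ$ is the class of an
effective divisor containing neither $T$ nor $Q$, and
\[
 6a-b\ge35,\qquad12b-7a\ge-12,\qquad35a+4b\le241.
\]
The first two inequalities give $a\ge7$ and $b\ge4$, contradicting the third.
From now on $\varepsilon\ne0$.

\medskip\noindent\textbf{The orders along $Q$ and $T$.}
If $b<2$, the leading coefficient of $\Theta$ along $Q$ annihilates the
foliation.  It is then a nonzero section of $N+2\Sigma+3\Delta-aT_7-bQ$ on
$Q$, so $68-7a+12b\ge0$.  In all cases, therefore, $b\ge-5$.

If $a<3$, the leading coefficient along $T$ is likewise a rational section of
$N+3\Delta-aT_7-bQ$ on $T$.  It is regular on $T^\circ\cap\Sigma$ by
admissibility.  It has at most a double pole at $p_\infty$, and at most simple
poles at the three singular points of the foliation.  Thus $6a-b\ge30$, which
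is false.  Hence $a\ge3$.

So $\Theta$ is a section of $\Omega^1_P(2\Sigma+5Q+3\Delta-3T_7)$.  The
twisting divisor has degree $43$ on $T$.  Let $\Xi$ be the restriction of this
section to $T$.  Trivializing $\Delta-T_7$ on $T^\circ$, we regard $\Xi$ as a
field of covectors along $T^\circ$.

\medskip\noindent\textbf{The shape of $\Xi$.}
As a section of $\Delta-T_7$, the function $f_0$ has divisor $T_7+S+2Q$.  Its
differential along $T^\circ$ is therefore a constant times $r(x\times x')/\fh$.
By \eqref{eq:contraction}, $\Xi(D)$ is a nonzero constant times
$(r^3\fw/\fh)^3$.  After rescaling, it follows that
\[
 \Xi=\frac{x\times\mathbf v}{\fh^3},\qquad
 \mathbf v=r^7\fw^2x'+\lambda\,\frac{\Phi x}{\fh},
\]
for some rational function $\lambda(t)$.

We claim that $\lambda$ is a polynomial.  It is clearly regular where
$r\fh\ne0$.  At a root of $\fh$, the covector $(x\times\Phi x)/\fh^2$ is
regular and nonzero on $P$, while $\Xi$ has at most a double pole.  So
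$\lambda$ is regular there.  At a root of $r$, the right side of
\eqref{eq:contraction} vanishes to order at least three, as a section of
$3\Delta-3T_7$ on $P$.  Since $D$ is radial there, $\Xi$ is zero at the point.
As $x\times\Phi x$ has only a simple zero, $\lambda$ is again regular.

The pullback of $\Xi$ to $T$ is $\pm\lambda r^2\fw\,dt/\fh^2$.  It is a section
of a line bundle of degree $41$, so $\deg_t\lambda\le26$.

\medskip\noindent\textbf{The obstruction.}
Let $t_0$ be a root of $\fh$.  The point $x(t_0)$ is rational, and comparison
of first coordinates gives $\Phi x(t)=r(t_0)^8x(t_0)$ modulo $(t-t_0)^9$.
Choose a linear form $l$ with $l(x(t_0))=1$ and $l(x'(t_0))=0$.  Up to a unit,
$d(h/l^4)$ is the covector $\mathbf m=\nabla h-h\,l/l(x)$, and
\[
 \Xi\times\mathbf m=-(\mathbf m\cdot\mathbf v)\,x/\fh^3.
\]
An area form of the plane vanishes to first order along $\Sigma$.
Admissibility thus requires $\mathbf m\cdot\mathbf v$ to vanish modulo
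$(t-t_0)^2$.

Write $\fh_r=d\fh/dr$, and note that $dr/dt=-1$.  Modulo $(t-t_0)^2$,
\[
 \mathbf m\cdot\mathbf v=r^7\fw^2\fh_r+r(t_0)^8\lambda,\qquad
 r(t_0)^{-8}=r^{-8}\Bigl(1-\frac{\fh}{r\fh_r}\Bigr).
\]
Therefore $r^2\lambda-\fw^2(\fh-r\fh_r)$ is divisible by $\fh^2$.  Its degree
in $t$ is at most $36$, so it is a constant multiple of $\fh^2$.  But modulo
$r^2$ it equals $r-1$, whereas $\fh^2$ equals $r+1$.  This is a contradiction.
\end{proof}

\section{Reducing automorphic functions modulo three}\label{sec:reduction}

We recall the following from \cite[Sects.~1 and 2.1]{CKY}, with the two ball
coordinates $(z,w)$ interchanged.  The fundamental group $\Pi$ of $\CS$ has
finite index in a lattice $\bar\Gamma$ containing
\[
 j(z,w)=(\zeta z,\zeta w),\qquad v(z,w)=(z,\zeta^3w),\qquad\zeta=e^{\pi i/6}.
\]
By a \emph{mirror} we mean a $\bar\Gamma$-translate of $M=\{w=0\}$.  The
mirrors form the inverse image of $E_1+E_2+E_3$, and they meet only in the
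orbit of the origin.  Those through the origin are given by $zw(z^4-w^4)=0$.

The stabilizer $\Gamma_0$ of the origin is a linear reflection group over
$\ZZ[\zeta,\frac12]$.  It is a central extension of the octahedral group by
$\langle j\rangle$.  The stabilizer $\Gamma_M$ of $M$ is a central extension of
the $(2,3,12)$ triangle group by $\langle v\rangle$.  It is generated by $j$,
$v$ and an element $\beta$ with $\beta^3=1$ and $(j\beta)^2=v$.

Reduction of matrices at the prime over $3$ is a surjection
$\rho\colon\bar\Gamma\to U$.  In the coordinates where $h=\sum x_i^4$, which we
use in this section,
\[
 \rho(j)=\operatorname{diag}(1,\bar\zeta,\bar\zeta),\qquad
 \rho(v)=\operatorname{diag}(1,\bar\zeta^3,1).
\]
A bar denotes reduction.  The group $\Pi$ is the intersection of
$\rho^{-1}(G)$ with a normal subgroup of index three in $\bar\Gamma$.  We have
$\rho^{-1}(G)=\langle\Pi,j^4\rangle$, and we may suppose that $j^4$ induces
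$\sigma$.

\medskip
An \emph{automorphic function} will mean a meromorphic function on the ball,
with poles only on mirrors, that transforms under $\Pi$ by a
$\sigma$-invariant character.  Such a character has order dividing three.

Fix a field isomorphism $\CC\cong\CC_3$, so that $\CC$ has an absolute value
with residue field $k$.  Put $s=w/z$.  An automorphic function $g$ has an
expansion in $\CC[[z,s]][1/(zs)]$.  Let $|g|$ be the supremum of the absolute
values of its coefficients.  Define $|dg|$ in the same way, using the basis
$dz/z$, $ds/s$.  Let $\ell$ be the chord $x_1=0$.

\begin{theorem}[Reduction]\label{thm:reduction}
After rescaling $(z,w)$ and conjugating $\rho$, one can identify $k[[z,w]]$
with the completed local ring of the plane at $[1:0:0]$ so that
$D=z\partial_z+w\partial_w$, the chord $\ell$ is $w=0$, and the following hold.
The assignment $\gamma M\mapsto\rho(\gamma)\ell$ induces a bijection from
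$\{E_1,E_2,E_3\}$ to $\{\Lambda_1,\Lambda_2,\Lambda_3\}$.  Every nonzero
automorphic function has a scalar multiple $g$ with $|g|=1$, and then:
\begin{enumerate}
\item[\textup{(i)}] The reduction $\bar g$ is a nonzero $G$-invariant rational
function, and $\overline{g\circ\gamma}=\bar g\circ\rho(\gamma)$ for
$\gamma\in\bar\Gamma$.
\item[\textup{(ii)}] The poles of $\bar g$ and $D\bar g$ lie on $Q$ and the
chords.  If $g$ has order at least $n$ along $\gamma M$, then so has $\bar g$
along $\rho(\gamma)\ell$.
\item[\textup{(iii)}] Let $g$ be nonconstant and $j^4$-invariant.  Then
$|dg|=|\nu|$ for some $\nu\in\CC^*$.  The reduction $\Theta$ of $dg/\nu$ is a
nonzero $G$-invariant admissible one-form, with poles only on $Q$, $\Sigma$ and
the chords.  If $g$ has order at least $n$ along $\gamma M$ and $|n|\le|\nu|$,
then
\[
 \Theta-\overline{(n/\nu)}\,\bar g\,dl/l
\]
has order at least $n$ along $\rho(\gamma)\ell$, where $l$ is a local equation
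of that chord.
\end{enumerate}
\end{theorem}

The proof compares the ball with $P$ in two formal charts, one around the
origin and one along $M$.

\subsection{The two charts}

Put
\[
 f_6=q(1-q^4),\qquad f_{12}=(1+q^4)^3-36q^4(1+q^4),\qquad J=f_6^4/f_{12}^2.
\]
The function $-108J$ is the quotient map of the octahedral group.  It is
branched over $0,1,\infty$ with orders $4,3,2$.  Let $\cG$ be the group of
substitutions
\[
 (q,t)\longmapsto\Bigl(\frac{aq+b}{cq+d},\ (cq+d)^3t\Bigr)
\]
preserving $J(q)$ and $t^4f_{12}(q)$.  It is a central extension of $S_4$ by a
cyclic group of order four.

The \emph{first chart} is $(q,t)=(s,z^3)$.  The form $z^{12}f_{12}(s)$ is
$\Gamma_0$-invariant, since it is semi-invariant and vanishes on the fixed line
of no reflection.  So this chart identifies $\Gamma_0/\langle j^4\rangle$ with
$\cG$.  The \emph{second chart} is the pair $(q,t)=(\xi,\eta)$ of the next
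lemma.

\begin{lemma}\label{lem:chart}
After rescaling $(z,w)$, there are meromorphic functions $\xi(z)$, $y(z)$ and
$\eta=w\eta_0(z)$ on the ball, with $y^3=f_6(\xi)$, such that:
\begin{enumerate}
\item[\textup{(a)}] $\Gamma_M$ acts on $(\xi,\eta)$ through a surjection onto
$\cG$.  The kernel is the normal closure of $j^4$, and $\xi$ identifies the
quotient of $M$ by it with $\PP^1$.
\item[\textup{(b)}] At points of $M$ where $f_6(\xi)\ne0,\infty$ there is no
other mirror, and $(\xi,\eta)$ are local coordinates.
\item[\textup{(c)}] $\xi/z^3$, $\eta/s$ and $y/z$ lie in
$1+z^{12}\ZZ_3[[z^{12}]]$.  Both $J(\xi)/z^{12}$ and $\eta^4f_{12}(\xi)/s^4$
are congruent to $1$ modulo $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Killing $j^4$ turns the $(2,3,12)$ group into the octahedral group.  This
defines $\xi$, with $\xi(0)=0$, and $\tau=-108J(\xi)$ is the quotient map of
$M$ by $\Gamma_M$.  By Schwarz's theory of triangle functions, we may rescale
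so that
\[
 z^{12}=J(\xi)(F_2/F_1)^{12},\quad
 F_1={}_2F_1(\tfrac1{24},\tfrac{13}{24};\tfrac{11}{12};\tau),\quad
 F_2={}_2F_1(\tfrac18,\tfrac58;\tfrac{13}{12};\tau).
\]
The coefficient of $J^n$ in either series has $3$-adic valuation at least
$2n-v_3(n!)$.  Hence $F_1,F_2\in1+3J\ZZ_3[[J]]$.  We normalize $\xi$ so that
$\xi=z^3+\cdots$.

The function $\psi=(d\tau/dz)^2\tau^{-13/6}(1-\tau)^{-4/3}$ is meromorphic on
$M$.  It has orders $-4,0,1$ over $\tau=0,1,\infty$ and is a unit elsewhere.
By the Wronskian formula, after multiplying $\psi$ by a constant we have
$w^4\psi=s^4F_2^4$.  The group $\Gamma_M$ multiplies $w^2\,d\tau/dz$, and hence
$w^4\psi$, by constants.  The resulting character on $w^4\psi$ is trivial on
$j$ and $v$, and therefore on $\beta$.

Put $\eta=w(\psi/f_{12}(\xi))^{1/4}$.  The root exists because all orders are
divisible by four.  This gives (b) and the surjection in (a).  The kernel is as
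stated, since killing $j^4$ leaves a group of order at most $96$.

Part (c) follows from these formulas.  For $y=z(F_1/F_2)f_{12}(\xi)^{1/6}$ we
use that $f_{12}\equiv(1+q^4)^3\pmod9$, so that $f_{12}^{1/3}\in\ZZ_3[[q]]$.
\end{proof}

\subsection{The same charts on the plane}

Let $\cO(d)$ be the set of series $\sum_{n\ge0}R_n(q)t^n$ with $R_n\in k[q]$ of
degree at most $3n+d$.  Let $\cR$ be the ring obtained from
$\bigcup_d\cO(d)$ by inverting $t$, $f_6(q)$ and $1+q^4$.  The group $\cG$ acts
faithfully on $\cR$.

Reducing the two charts gives two copies $\cR_1,\cR_2$ of $\cR$ in
$\mathcal K=\operatorname{Frac}k[[z,s]]$, with actions of $\Gamma_0$ and
$\Gamma_M$ respectively.  These actions extend uniquely to cube roots.  In the
second chart, Lemma~\ref{lem:chart}(c) gives
\begin{equation}\label{eq:gluing}
 z^3=f_6(\xi)(1+\xi^4)^{-3/2},\qquad s=(1+\xi^4)^{3/4}\eta.
\end{equation}
Put $u=\xi^{1/3}\in k[[z]]$ and
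\[
 A=z(1+s^4)^{1/4},\qquad B=f_6(s)(1+s^4)^{-3/2}.
\]
A superscript $(3)$ denotes the entrywise cube.

\begin{lemma}\label{lem:compare}
After conjugating $\rho$ by a diagonal element, there is a vector
$x\in k[[z,w]]^3$ with $h(x)=1$ and the following properties.
\begin{enumerate}
\item[\textup{(a)}] $x=(1,-w,z)$ modulo $(z,w)^2$, and
$(z\partial_z+w\partial_w)x=x-\Phi x$.
\item[\textup{(b)}] $(1+u^4)^{1/4}x=(1,0,u)+(1+u^4)\eta\,x^+$, where
$x^+\in k[u][[\eta]]^3$ has middle entry $-f_6(u)$ modulo $\eta$.
\item[\textup{(c)}] Every form of degree divisible by four in the entries of
$x^{(3)}$ lies in $\cR_1\cap\cR_2$.
\item[\textup{(d)}] $A^{12}$ and $B^4$ are $U$-invariant rational functions of
$[x]$.
\item[\textup{(e)}] $[x]\circ\gamma=\rho(\gamma)[x]$ for $\gamma$ in $\Gamma_0$
or $\Gamma_M$.  The images of these groups under $\rho$ are the stabilizers of
$[1:0:0]$ and $\ell$.
\end{enumerate}
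\end{lemma}

\begin{proof}
\textbf{Construction.}
Successive approximation gives a unique matrix $\mathsf g$ over $k[[z^3,s]]$,
congruent to the identity, with
\begin{equation}\label{eq:gram}
 \mathsf g^{\mathsf T}\mathsf g^{(3)}=
 \begin{pmatrix}1&0&A^3\\0&1&B\\0&0&1\end{pmatrix}.
\end{equation}
It has determinant one.  Call its columns $\vX,\vY,\vZ$.  The transpose of
\eqref{eq:gram} gives $\vZ=(\vX\times\vY)^{(3)}$.  Combining the transpose with
the cube of \eqref{eq:gram} gives
\begin{equation}\label{eq:system}
 \vX=\Phi\vX+A^3\vZ,\quad\vY=\Phi\vY+B\vZ,\quad
 \vZ=\Phi\vZ-A^9\Phi\vX-B^3\Phi\vY.
\end{equation}
This system also has only one solution congruent to the identity.

Put $x=\vX^{(3)}+A\,\vX\times\vY$.  Then $x^{(3)}=\vX$, so $h(x)=1$ and
$\Phi x=\vX^{(3)}$.  The derivation in (a) kills $\vX$ and $\vY$ and fixes $A$,
which proves the differential equation.  By \eqref{eq:gram}, $\vY$ is
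proportional to $x\times\Phi x$ and $h(\vY)=1$.  So $[x]$ determines $\vX$ and
$\vY$ equivariantly, up to fourth roots of unity.  Since
$A^3=\langle\vX,\vZ\rangle$ and $B=\langle\vY,\vZ\rangle$, this gives (d).

\medskip\noindent\textbf{Growth.}
In either chart put $\delta=(1+q^4)^{1/4}$.  Let $N_d$ be $\delta^d$ times the
set of series in $\cO(-d)$ with $R_0=0$.  Then $N_dN_{d'}\subset N_{d+d'}$ and
$N_{d+4}\subset N_d$.  With $\mathbf e_0,\mathbf e_1,\mathbf e_2$ the standard
basis, let
\[
 (V,V',\kappa,\lambda,\mathbf e,\mathbf e')=
 \begin{cases}
 (\vX,\vY,A^3,B,\mathbf e_0,\mathbf e_1)&\text{in the first chart},\\
 (\vY,\vX,B,A^3,\mathbf e_1,\mathbf e_0)&\text{in the second}.
 \end{cases}
\]
Put $\lambda_\circ=f_6(q)\delta^{-6}$.  In both cases $\kappa\in N_3$ and
$\lambda-\lambda_\circ\in N_6$; for the second chart use \eqref{eq:gluing}.  At
$t=0$, the system \eqref{eq:system} is solved by
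\[
 V_\circ=\mathbf e,\qquad V'_\circ=(\mathbf e'+q\mathbf e_2)/\delta,\qquad
 \vZ_\circ=(\mathbf e_2-q^3\mathbf e')/\delta^3.
\]
Multiplication by an entry of $V'_\circ$, by an entry of $\vZ_\circ$, or by
$\lambda_\circ$ lowers the index of $N_d$ by $1$, $3$ or $6$ respectively.
Hence iteration of \eqref{eq:system}, with the third equation applied first,
preserves the entrywise conditions
\[
 V-V_\circ\in N_0,\qquad V'-V'_\circ\in N_3,\qquad\vZ-\vZ_\circ\in N_9.
\]
It converges $t$-adically, so $\mathsf g$ satisfies these conditions.  This
proves (c).

In the first chart $\cO(0)\subset k[[z,w]]$.  Thus $\vX$, and hence $x$, has
entries in $k[[z,w]]$.  The linear part of $x$ is
$A\,\mathbf e_0\times V'_\circ=(0,-w,z)$.  In the second chart, the cube root of
the condition on $V'$ is the formula in (b).  For the middle entry, note that
$x\cdot\vY=0$ and $x\cdot\vZ=A$, while $\vY=\mathbf e_1+B\vZ$ modulo $\eta^2$.
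So $x_1=-AB=-f_6(u)(1+u^4)^{3/4}\eta$ modulo $\eta^2$.

\medskip\noindent\textbf{Equivariance.}
Let $\gamma\in\cG$ act on one of the charts, and extend its action to $\delta$.
It multiplies $A^3$ and $B$ by fourth roots of unity.  After dividing its first
two columns by these roots, $\mathsf g\circ\gamma$ again solves \eqref{eq:gram}.
Two solutions differ by left multiplication by a unitary matrix over $\FF_9$.
Thus $[x]\circ\gamma=\theta(\gamma)[x]$ for a homomorphism
$\theta\colon\cG\to U$.

By (a) or (b), $\theta$ is injective, and its image stabilizes $[1:0:0]$ or
$\ell$ respectively.  By counting, the image is the whole stabilizer.  By (a),
$\theta$ agrees with $\rho$ on the image $\mathcal T\cong(\ZZ/4)^2$ of
$\langle j,v\rangle$ in $\cG$.

The map $\rho$ factors through $\cG$ because $\rho(j^4)=1$.  It lands in the same
stabilizer because $j$, respectively $v$, is central.  It is injective because
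every nontrivial normal subgroup of $\cG$ meets $\mathcal T$ nontrivially.  So
$\theta$ and $\rho$ differ by an automorphism of $\cG$ fixing $\mathcal T$
pointwise.

Such an automorphism is conjugation by an element of $\mathcal T$.  Indeed, this
is true on the quotient $S_4$, and a homomorphism from $S_4$ to the center that
kills a four-cycle is trivial.  The conjugating element matters only modulo
$\langle j\rangle$ in the first chart, and only modulo $\langle v\rangle$ in the
second.  Hence a single element of $\mathcal T$ serves for both charts.
\end{proof}

Part (a) gives the identification in Theorem~\ref{thm:reduction} and an
embedding $k(P)\subset\mathcal K$.  By (b), when $f_6(u_0)\ne0$ the ring
$k[[u-u_0,\eta]]$ is the completed local ring of $P$ at the corresponding point
of $\ell$.  There $\ell$ is $\eta=0$, and $\Sigma$ is $1+u^4=0$.  The remaining
six points of $\ell$ are nonisotropic.

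\begin{lemma}\label{lem:rational}
Let $(f_m)_{m\in U}$ be elements of $\mathcal K$ with $f_m^3\in\cR_1\cap\cR_2$.
Suppose that $f_m\circ\gamma=f_{m\rho(\gamma)}$ for $\gamma$ in $\Gamma_0$ or
$\Gamma_M$.  Then $f_m=f\circ m$ for some $f\in k(P)$.
\end{lemma}

\begin{proof}
A $\cG$-invariant element of $\cR$ is a series in the monomials
$(t^4f_{12})^aJ^b$.  Its poles at $t=0$, $q=0$ and $q^4=-1$ have bounded order, so
$a$, $b$ and $a-2b$ are bounded below.  Consider an element invariant in both
charts, and expand it in the monomials $A^{12a}B^{4b}$.  Then $a$, $b$ and
$a-2b$ are bounded below.  So is $b-2a$, since $A/z$ and $B/s$ are units of
$k[[s^4]]$.  Hence the element is a Laurent polynomial in $A^{12}$ and $B^4$, and
lies in $k(P)^U$.

Choose a basis $(\phi_i)$ of $k(P)$ over $k(P)^U$ consisting of forms in $x$ of
degree divisible by four.  By Lemma~\ref{lem:compare}(c) and (e), the cube of
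$\sum_m(\phi_i\circ m)f_m$ is invariant in both charts.  So this sum lies in the
perfect closure of $k(P)^U$.  The matrix $(\phi_i\circ m)$ is invertible, and
therefore $f_m=f\circ m$ with $f$ in the perfect closure of $k(P)$.  Finally
$f\in\mathcal K$, and $\mathcal K$ is separable over $k(P)$ by
Lemma~\ref{lem:compare}(a).  Thus $f\in k(P)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}}

By Lemma~\ref{lem:compare}(e), the $G$-orbits of chords correspond to the
$\rho^{-1}(G)$-orbits of mirrors, that is, to $E_1,E_2,E_3$.  So these orbits are
$\Lambda_1,\Lambda_2,\Lambda_3$.

The three $j^4$-eigencomponents of $g$ involve disjoint sets of monomials.  We
may therefore assume that $g\circ j^4=\zeta^{4\chi}g$ with $\chi\in\{0,1,2\}$.
Then $g$ transforms under $\rho^{-1}(G)$ by a character of order dividing three,
whose values reduce to $1$.  The conjugates of $j^4$ in $\bar\Gamma$ are the lifts
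of $\sigma$ that fix points over the $O_i$.  Since the $O_i$ lie on one fiber,
these lifts are conjugate in $\rho^{-1}(G)/[\Pi,\Pi]$, which acts faithfully on
the universal cover of $E$.  Hence the finitely many translates $g\circ\gamma$ all
have the same eigenvalue $\zeta^{4\chi}$.

\medskip\noindent\textbf{Bounded coefficients.}
Every $\Gamma_M$-conjugate of $j^4$ multiplies $y$ by $\zeta^4$, because $y$ has
order $1$ or $-5$ at its fixed point.  Expand $(g\circ\gamma)/z^\chi$ in the first
chart and $(g\circ\gamma)/y^\chi$ in the second.  Both expansions have the form
\begin{equation}\label{eq:expansion}
 \sum_{n\ge-c}\frac{R_n(q)}{f_6(q)^c}\,t^n,\qquad
 R_n\in\CC[q],\quad\deg R_n\le3n+c',
\end{equation}
with constants $c,c'$.  This is clear in the first chart.  In the second it
follows from Lemma~\ref{lem:chart}(a) and (b), using $\cG$ to move each of the
six vertices $f_6=0,\infty$ to $q=0$.

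Let $\mathfrak o$ be the ring of integers of a finite extension of $\QQ_3$ over
which all the substitutions are defined.  Let $I_1(n)$ be the
$\mathfrak o$-module spanned by the coefficients of $z^{\chi+3a}s^b$ with $a\le n$
in all translates of $g$.  Define $I_2(n)$ in the same way with $b\le n$.  By
Lemma~\ref{lem:chart}(c), these modules can be computed from the expansions in
either chart.  By \eqref{eq:expansion} they are finitely generated.

The six vertices remain distinct modulo $3$.  So the coefficients of a binary form
of degree less than $6m$ are $\mathfrak o$-linear combinations of its first $m$
Taylor coefficients at the six vertices.  Applying this to $R_n$ gives
\[
 I_1(n)\subset I_2(n/2+c''),\qquad I_2(n)\subset I_1(n/2+c'')
\]
for a constant $c''$.  By induction, all the coefficients together span a finitely
generated module.  The same then holds for the coefficients of the forms
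$d(g\circ\gamma)$.  In both cases the largest absolute value is attained.

\medskip\noindent\textbf{Functions.}
Scale $g$ so that the largest of the numbers $|g\circ\gamma|$ is one.  The
reduction of $g\circ\gamma$ depends only on $\rho(\gamma)$, and
Lemma~\ref{lem:rational} applies.  The resulting rational function is nonzero, so
every translate has norm one.  This proves (i).

For (ii), note that $D\bar g=\chi\bar g$.  Every curve other than $Q$ meets a
chord, so it suffices to examine the translates of $\bar g$ at $[1:0:0]$ and at
the points of $\ell$ with $f_6(u)\ne0,\infty$.  At $[1:0:0]$ we reduce a power
series in $z,w$ multiplied by powers of the equations of the mirrors.  At the other
points we reduce \eqref{eq:expansion}, using $\bar y=f_6(u)$.  In both cases the
assertion is immediate.

\medskip\noindent\textbf{One-forms.}
Let $\chi=0$, and let $|\nu|$ be the largest of the numbers $|d(g\circ\gamma)|$.
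The reductions of the forms $d(g\circ\gamma)/\nu$ are equivariant for the linear
action of $\Gamma_0$.  By Lemma~\ref{lem:chart}(c), the $\Gamma_M$-invariant forms
\[
 \tfrac1{12}\,d\log J(\xi),\qquad\tfrac14\,d\log\bigl(\eta^4f_{12}(\xi)\bigr)
\]
reduce to $dz/z$ and $ds/s$.  So the coefficients in this basis are equivariant for
$\Gamma_M$.  Now
\[
 \frac{dA}A=\frac{dz}z+\frac{s^4}{1+s^4}\frac{ds}s,\qquad
 \frac{dB}B=\frac{1+s^4}{1-s^4}\frac{ds}s
\]
are $U$-invariant rational one-forms, since $A^4,B^4\in k(P)^U$ by
Lemma~\ref{lem:compare}(d) and separability.  The coefficients of $dA/A$ and
$dB/B$ lie in $\cR_1\cap\cR_2$ and satisfy the hypothesis of
Lemma~\ref{lem:rational}.  Hence the reductions are the translates of one nonzero
$G$-invariant rational form $\Theta$.  In particular $|dg|=|\nu|$.

Near $[1:0:0]$ the translates of $\Theta$ have poles only on chords.  In the second
chart, $d\xi/(3\xi)$ and $d\eta/\eta$ form an integral basis.  The reduction of
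$\frac1{12}d\log J(\xi)$ and the cube root of \eqref{eq:gluing} give
\[
 \frac{1+\xi^4}{f_6(\xi)}\,\overline{d\xi/3}=\frac{dz}z=\frac{1+u^4}{f_6(u)}\,du.
\]
Thus every translate of $\Theta$ has the form
\[
 \theta_1\frac{du}{(1+u^4)^2}+\theta_2\,d\eta,\qquad
 \theta_1,\theta_2\in k[u,1/f_6(u)]((\eta)).
\]
By Lemma~\ref{lem:compare}(b), $h/x_0^4$ equals $1+u^4$ modulo $(1+u^4)^2$.  So
$\Theta$ is admissible and has poles only where stated.  Finally, if $g$ has order
at least $n$ in $\eta$, then so has $dg-ng\,d\eta/\eta$.  Dividing by $\nu$ and
reducing gives the last assertion.\qed

\section{Excluding degree twelve}\label{sec:twelve}

\begin{proposition}\label{prop:invariant}
No $\sigma$-invariant effective divisor on $\CS$ is numerically equivalent to
$3F'$.  In Theorem~\ref{thm:reduction}, the curve $E_i$ corresponds to $\Lambda_i$.
\end{proposition}

\begin{proof}
Let $E_a$ and $E_b$ correspond to $\Lambda_1$ and $\Lambda_2$.  Suppose that
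$Z\equiv15E_a-3E_b$ is effective and $\sigma$-invariant.  By
Proposition~\ref{prop:known}(i), $3(Z-15E_a+3E_b)$ is the divisor of a rational
function.  A cube root $g$ of this function on the ball is automorphic and is an
eigenfunction of $j^4$.  By Theorem~\ref{thm:reduction} and
Proposition~\ref{prop:function}, we can scale $g$ so that $\bar g=f_0^3$.  Since
$D\bar g=0$, the function $g$ is $j^4$-invariant.

Let $\Theta$ and $\nu$ be as in Theorem~\ref{thm:reduction}(iii).  In the first
chart $z\partial_z+w\partial_w=3t\partial_t$, and $t\partial_tg$ reduces to
$(Df_0)^3\ne0$.  Hence $|3|\le|\nu|$, and
\[
 \Theta(D)=\varepsilon(Df_0)^3,\qquad\varepsilon=\overline{3/\nu}.
\]
Both $-15/\nu$ and $3/\nu$ reduce to $\varepsilon$.  So
$\Theta-\varepsilon f_0^3\omega$ satisfies the hypotheses of
Proposition~\ref{prop:form}.  It follows that $\varepsilon=0$ and $\Theta=0$, a
contradiction.

Thus $15E_a-3E_b$ is not numerically equivalent to an invariant effective divisor.
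If $(a,b)=(2,1)$, three times an invariant fiber is such a divisor.  If $a$ or $b$
is $3$, then $15E_a-3E_b$ has square $1260$ or $396$ and canonical degree $108$.  Its
linear system is then nonempty by Riemann--Roch, and so has an invariant member.
Hence $(a,b)=(1,2)$, and $15E_a-3E_b\equiv3F'$.
\end{proof}

It remains to remove the symmetry assumption.

\begin{theorem}\label{thm:noneffective}
No effective divisor on $\CS$ is numerically equivalent to $3F'$.
\end{theorem}

\begin{proof}
Suppose that $Z\equiv3F'$ is effective.  We show that $\sigma Z=Z$, contradicting
Proposition~\ref{prop:invariant}.

\medskip\noindent\textbf{The class of $2Z$ is invariant.}
Let $C$ be a component of $Z$ with $\sigma C\ne C$.  Then $F'\cdot C=0$ by
Lemma~\ref{lem:nef}, and $C^2=C\cdot\sigma C\ge0$.  By the Hodge index theorem, $C$
is numerically proportional to $F'$.  So $C,\sigma C,\sigma^2C$ are pairwise disjoint.

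Three disjoint connected curves with proportional classes are contracted by a
fibration with connected fibers over a curve \cite[Thm.~2.1]{Totaro}.  The base is
$\PP^1$, since $\CS$ has irregularity one and $F\cdot C>0$.  Our three curves have
square zero, so they support whole fibers, and by symmetry these have the same
multiplicity $m$.

If $m\ge3$, normalized base change to the Fermat curve of degree $m$ gives a connected
abelian \'etale cover of $\CS$.  This cover has two different fibrations over
irrational curves, contradicting Proposition~\ref{prop:known}(iii).  Hence $m\le2$ and
$2C\sim2\sigma C$.  Therefore $2Z\sim2\sigma Z$.

\medskip\noindent\textbf{The reduction of $2Z$.}
There are now automorphic functions $g$ and $g_1$ with divisors
\[
 2Z-30E_1+6E_2\qquad\text{and}\qquad Z+\sigma Z+\sigma^2Z-45E_1+9E_2.
\]
Write $\sigma g$ for $g\circ j^4$.  Scale the functions so that $|g|=1$ and
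$g_1^2=g\cdot\sigma g\cdot\sigma^2g$.  Since $\zeta^4$ reduces to $1$, we have
$\bar g_1^{\,2}=\bar g^{\,3}$.  Thus $\bar g=f^2$ with $f=\bar g_1/\bar g$.  By
Proposition~\ref{prop:function}, $f$ is a constant multiple of $f_0^3$.

Fix $\gamma\in\bar\Gamma$.  Let $\pi$ be the local equation at the origin of the
pullback of $-15E_1+3E_2$ by $\gamma$, chosen as a product of powers of linear forms of
norm one.  It is $j^4$-invariant.  We claim that
\begin{equation}\label{eq:square}
 g\circ\gamma=\pi^2\phi^2,\qquad\phi\in\CC[[z,w]],\quad|\phi|=1.
\end{equation}

The power series $(g\circ\gamma)/\pi^2$ has norm one.  So it lies in the Tate algebra
$\mathcal B$ of any closed $3$-adic polydisc whose radius is in $|\CC^*|$ and less than
one.  This algebra is factorial.  By Theorem~\ref{thm:reduction}, the coordinate ring of
the affine surface $\CS\setminus(E_1\cup E_2\cup E_3)$ maps to $\mathcal B$ with the
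equations of the mirrors inverted.  In that coordinate ring, $g^3$ generates the square
of an invertible ideal.  The orders of $g$ along the mirrors are also even.

Hence $(g\circ\gamma)/\pi^2$ is a unit times a square in $\mathcal B$.  Units of
$\mathcal B$ are squares, because the residue characteristic is odd.  The square root
has supremum norm at most one and, up to sign, does not depend on the radius.  This
proves \eqref{eq:square}.

\medskip\noindent\textbf{The divisor $Z$ is invariant.}
Suppose that $\sigma g\ne g$, and choose $\nu$ so that $g_2=(g-\sigma g)/\nu$ has norm
one.  Characters of $\rho^{-1}(G)$ take the same value on all conjugates of $j^4$, so
\eqref{eq:square} gives
\[
 g_2\circ\gamma=\pi^2(\phi+\sigma\phi)\cdot\frac{\phi-\sigma\phi}{\nu}.
\]
The factor $\phi+\sigma\phi$ reduces to $2\bar\phi\ne0$, so the last factor is integral.
Hence $\dv(\bar g_2/f)\ge-3\Delta$ near every nonisotropic point.

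The chords, the components of $T_7$ and the curve $S$ all pass through nonisotropic
points.  Along every other curve except $Q$, the function $f$ is a unit and $\bar g_2$
is regular.  Since $Df=0$, Proposition~\ref{prop:function} applies to $\bar g_2/f$.  It
follows that $\bar g_2$ is a cube.  But the expansion of $g_2$ contains no monomial whose
degree in $z$ is divisible by three.  This contradiction shows that $\sigma g=g$, and so
$\sigma Z=Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:formulas}, a formula of degree at most $12$ has $d=12$ and
$n=1$, and it gives an effective divisor numerically equivalent to $3F'$.
Theorem~\ref{thm:noneffective} excludes this, which proves (i).

Part (ii) is the case $n=1$ of Proposition~\ref{prop:formulas}.  The space is defined
over $\QQ$ because $\CS$ and $\alpha$ are.

For (iii), take $d=13$.  Szab\'o's triple corresponds to a nonzero section of the
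globally generated bundle $\mathcal M$.  A general second section has finitely many zeros
in common with it, and a general third section vanishes at none of these.  Both can be
chosen over $\QQ$, and clearing denominators makes the formulas integral.  Finally, the
common zeros of any formula for $\alpha$ form an ample divisor, and two ample divisors on
a surface always meet.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BY} L.~A. Borisov and S.-K. Yeung, \emph{Explicit equations of the
Cartwright--Steger surface}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020),
Art.~10.

\bibitem{CKY} D.~I. Cartwright, V.~Koziarz and S.-K. Yeung, \emph{On the
Cartwright--Steger surface}, J. Algebraic Geom. \textbf{26} (2017), 655--689;
section numbers refer to arXiv:1412.4137.

\bibitem{CS} D.~I. Cartwright and T.~Steger, \emph{Enumeration of the 50 fake
projective planes}, C. R. Math. Acad. Sci. Paris \textbf{348} (2010), 11--13.

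\bibitem{DI} P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et
d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987), 247--270.

\bibitem{DL} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups
over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.

\bibitem{Keum} J.~Keum, \emph{The bicanonical map of the Cartwright--Steger surface},
arXiv:1801.00733.

\bibitem{Lang} S.~Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math.
\textbf{78} (1956), 555--563.

\bibitem{Reider} I.~Reider, \emph{Vector bundles of rank 2 and linear systems on
algebraic surfaces}, Ann. of Math. \textbf{127} (1988), 309--316.

\bibitem{Rito} C.~Rito, \emph{Surfaces with canonical map of maximum degree},
arXiv:1903.03017.

\bibitem{Stover} M.~Stover, \emph{On general type surfaces with $q=1$ and
$c_2=3p_g$}, arXiv:1706.01992.

\bibitem{Szabo} Z.~Szab\'o, \emph{A polynomial formula for the Albanese map of the
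Cartwright--Steger surface}, arXiv:2609.23124.

\bibitem{Totaro} B.~Totaro, \emph{The topology of smooth divisors and the arithmetic
of abelian varieties}, Michigan Math. J. \textbf{48} (2000), 611--624.

\end{thebibliography}

\end{document}
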